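# Optimal proof systems from P to PSPACE: all relativizing translations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Egidy, Glaßer and Herold determined how the existence of optimal and p-optimal proof systems translates between the classes of the Boolean hierarchy over NP. We solve this problem for the whole polynomial hierarchy, its Boolean and bounded-query refinements, and PSPACE. For every k ≥ 2, p-optimal proof systems for Σₖ yield p-optimal proof systems for Πₖ₊₁. In contrast, relative to an oracle, Πₖ has p-optimal proof systems while Σₖ does not even have optimal ones. More generally, we list exactly which combinations of existence and non-existence occur relative to some oracle. Each of them occurs with an infinite polynomial hierarchy.

## 1. Introduction

A *proof system* for a set L is a polynomial-time function f with range L [5]. If f(π) = x, then π is an *f-proof* of x. The system f is *optimal* if the proofs of every other system for L can be replaced by at most polynomially longer f-proofs. It is *p-optimal* if the replacements can be computed in polynomial time [14].

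For a class C, write **opt(C)** if every set in C has an optimal proof system, and **popt(C)** if every set in C has a p-optimal one. The empty set counts as having both. We write Σₖ, Πₖ, Δₖ, Θₖ for the usual classes of the polynomial hierarchy; thus Θ₂ is P with logarithmically many NP queries. Oracle queries of PSPACE machines have polynomial length.

### 1.1 Previous results

The following translations are known.

- Having a (p-)optimal proof system is preserved under many-one reductions and intersections (Köbler, Messner and Torán [13]). Since opt(NP) holds, opt(coNP) implies opt(DP).
- If popt(NP), then every set with an optimal proof system has a p-optimal one (Beyersdorff, Köbler and Messner [2]).
- popt(DP) implies popt(coDP), and hence popt(NP ∪ coNP) implies popt(BH), where BH is the Boolean hierarchy (Egidy, Glaßer and Herold [10]).
- Khaniki's results on finite reflection principles [12, §3.2] give more: popt(NP ∪ coNP) implies popt(Π₂).

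There are oracles for each of the following situations.

- popt(NP) holds and opt(coNP) fails [12].
- popt(coNP) holds and opt(coDP) fails [10].
- opt(PSPACE) holds, while popt(NP) and popt(coNP) fail (Dingel, Egidy and Glaßer [6]).
- PH is infinite and no set in PSPACE ∖ NP has an optimal proof system (Egidy and Glaßer [9]).
- PH is infinite and popt(PSPACE) holds (Egidy [8]).

Relative to each of these oracles, either opt(coDP) fails or opt(PSPACE) holds. To my knowledge, no previous result separates these existence statements for two classes between coDP and PSPACE.

### 1.2 New results

For a set L and a polynomial ℓ, put

∀L = {x : ⟨x,y⟩ ∈ L for all y of length ℓ(|x|)}.

**Theorem 1.** The following statements hold, unrelativized and relative to every oracle.

(a) Suppose L has a p-optimal proof system. If opt(coNP), then ∀L has an optimal proof system. If popt(coNP), it has a p-optimal one.

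(b) If L has an optimal proof system and opt(Π₂), then ∀L has an optimal proof system.

(c) For all k ≥ 2, popt(Σₖ) ⇔ popt(Πₖ₊₁) and opt(Σₖ ∪ Π₂) ⇔ opt(Πₖ₊₁).

(d) opt(coDP) ⇔ opt(Θ₂).

(e) popt(PP) implies popt(PH).

For L ∈ NP, part (a) recovers Khaniki's translation, and with it the translation of [10].

Our main theorem shows that, in the following family, no relativizing relation is missing. Let 𝔉 consist of P, PH, PSPACE and, for every k ≥ 1:

- Σₖ, Πₖ, Σₖ ∪ Πₖ, Θₖ₊₁ and Δₖ₊₁;
- the levels of the Boolean hierarchy over Σₖ, their complement classes, and their union;
- for each j ≥ 1, the class P with j queries to Σₖ.

Write C ≼ D if C ⊆ D relative to every oracle. Define *successors* as follows.

| Class | Successors |
|---|---|
| P | NP, coNP |
| coNP | NP |
| NP | coNP |
| DP | coDP |
| Θ₂ | Δ₂ |
| Δ₂ | Σ₂, Π₂ |
| Σ₂ | Π₂ |
| Πₖ (k ≥ 2) | Σₖ |
| PH | PSPACE |
| PSPACE | none |

Let D be in the left column and let H ∈ 𝔉. By the standard inclusions, H ≼ D or D′ ≼ H for some successor D′ of D.

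An oracle has **type (C, D)** if, relative to it, popt holds for C but for no successor of C, and opt holds for D but for no successor of D. The type determines all the statements under consideration. Indeed, for every H ∈ 𝔉,

popt(H) ⇔ H ≼ C, and opt(H) ⇔ H ≼ D.

Let 𝔏 = {NP, DP, Θ₂, Δ₂, Σ₂, Π₂, Π₃, Π₄, …, PH, PSPACE}.

**Theorem 2 (classification).** Every oracle, including the empty one, has one of the following types:

1. (P, D) with D ∈ 𝔏;
2. (coNP, D) with D ∈ 𝔏 and D ≠ NP;
3. (D, D) with D ∈ {NP, Π₂, Π₃, …, PH, PSPACE}.

Conversely, each of these types is realized by an oracle relative to which PH is infinite.

This decides, for every Boolean combination of statements opt(H) and popt(H) with H ∈ 𝔉, whether it holds relative to all oracles.

**Corollary 3.** Each of the following holds relative to some oracle.

- popt(Πₖ) holds and opt(Σₖ) fails, for any prescribed k ≥ 2.
- popt(PH) holds and opt(PSPACE) fails.
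- opt(Θ₂) holds and opt(Δ₂) fails.
- opt(Δ₂) holds, and both opt(Σ₂) and opt(Π₂) fail.
- opt(Σ₂) holds and opt(Π₂) fails.

Khaniki [12] identifies the failure of popt(Π₂) with Pudlák's conjecture RFN₁ [15]. The first item separates all the higher-level analogues of this proof-system statement.

Our separations are relativized. An unrelativized failure of any of these existence statements would imply P ≠ PSPACE.

**Sources of ideas.** Theorem 1(a) abstracts the device, used in [12] and [10], of proving that a translation of proofs is correct. The oracle construction uses the "refute a machine or encode its correctness" method of [7, 10]. It combines this with tally correctness bits, as in [4, 8], and with witnesses hidden in the oracle, as in [1, 6]. Lemma 10 is a form of the dependency estimate in [10]. The counting argument in §4.7 is in the spirit of the incompressibility arguments of [3].

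The only substantial outside result needed for Theorem 2 is the following.

**Theorem (Yao [18], Håstad [11]).** There is an oracle Y relative to which Πₖ ⊄ Σₖ for every k ≥ 1.

## 2. The translations

Everything in this section relativizes.

A *partial system* for L is a polynomial-time function with values in L ∪ {⊥}. Simulations are required only for outputs other than ⊥. A set has a (p-)optimal proof system exactly when some partial system for it (p-)simulates all its partial systems.

To see this, let L be nonempty. A partial system can be joined with a proof system, with ⊥ replaced by a fixed member of L. Thus a (p-)optimal proof system (p-)simulates all partial systems. Conversely, a partial system that simulates all constant partial systems has every member of L in its range. We use partial systems from now on.

We will use the following observation.

**Transfer principle.** Suppose that ⟨x,w⟩ ∈ U implies x ∈ L′. Suppose also that for every partial system g for L′ there is a polynomial-time function w such that ⟨g(π), w(π)⟩ ∈ U whenever g(π) ≠ ⊥. If U has a (p-)optimal system h, then so does L′.

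Indeed, π ↦ ⟨g(π), w(π)⟩ defines a partial system for U, which h (p-)simulates. Therefore the first component of h (p-)simulates g.

### Proof of Theorem 1

Let f be the given system for L, and let g be a partial system for ∀L. Put g′(⟨π,y⟩) = ⟨g(π),y⟩ if g(π) ≠ ⊥ and |y| = ℓ(|g(π)|). On all other inputs let g′ output ⊥. Then g′ is a partial system for L.

**(a)** Let U consist of the tuples ⟨x, ⟨T,π,1ˢ⟩⟩ such that, for every y of length ℓ(|x|), the program T on input ⟨π,y⟩ outputs an f-proof of ⟨x,y⟩ within s steps. Then U ∈ coNP, and membership in U implies x ∈ ∀L.

Since f is p-optimal, a fixed polynomial-time program T translates g′-proofs into f-proofs. Apply the transfer principle with w(π) = ⟨T,π,1ˢ⟩, where s is a sufficiently large polynomial in |π|.

**(b)** Let U consist of the pairs ⟨x,1ˢ⟩ such that, for every y of length ℓ(|x|), the word ⟨x,y⟩ has an f-proof of length at most s. Then U ∈ Π₂. Since f simulates g′, the transfer principle applies with w(π) = 1ˢ, for s a suitable polynomial in |π|.

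**(c)** Every set in Πₖ₊₁ has the form ∀L with L ∈ Σₖ, and coNP ⊆ Σₖ for k ≥ 2. Apply (a) and (b). The converse implications follow from inclusions.

**(d)** Let L′ be decided with O(log n) queries to NP. The machine accepts x exactly when each of the polynomially many rejecting answer sequences is incorrect. A sequence is incorrect if some "yes" is wrong, which is a coNP condition, or some "no" is wrong, which is an NP condition.

Hence there are L ∈ coDP and a polynomial s such that x ∈ L′ if and only if ⟨x,i⟩ ∈ L for all i ≤ s(|x|). Let f be optimal for L. As a proof of x, accept a list of f-proofs of all these pairs.

For any partial system g for L′, the map ⟨π,i⟩ ↦ ⟨g(π),i⟩, restricted to i ≤ s(|g(π)|), is a partial system for L. Since f simulates it, g(π) has a list of length polynomial in |π|. The converse implication follows from coDP ⊆ Θ₂.

**(e)** We have coNP ⊆ PP. Toda [16] shows PH ⊆ P^PP. By Torán [17], every set in coNP^PP has the form ∀L with L ∈ PP. Both results relativize, so (a) applies. ∎

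### Proof that only the listed types occur

We use two of the known translations, whose proofs visibly relativize. First, pairs of proofs give an optimal system for an intersection, so opt(coNP) implies opt(DP). Second, suppose popt(NP) and let f be optimal for L. The transfer principle, applied to the NP set {⟨x,1ˢ⟩ : x has an f-proof of length at most s}, gives a p-optimal system for L.

Fix an oracle and choose D as follows.

- If opt(PSPACE), take D = PSPACE. Otherwise, if opt(PH), take D = PH.
- Otherwise, if opt(Π₂), take D = Πₖ for the largest k with opt(Πₖ). By Theorem 1(c), opt(Σₖ) fails.
- Otherwise take the last class among NP, DP, Θ₂, Δ₂, Σ₂ for which opt holds.

In every case opt fails for the successors of D. For D = NP this uses closure under intersection, and for D = DP it uses Theorem 1(d).

If popt(NP), then opt and popt coincide, so the type is (D,D). If moreover D ≠ NP, then opt(coNP) holds, and Theorem 1(a) gives opt(Π₂). Thus the type is in list 3.

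If popt(NP) fails, the type is (coNP,D) or (P,D), according to whether popt(coNP) holds. In the first case D ≠ NP. ∎

## 3. The oracle construction

Fix a type (C,D) from Theorem 2. The query tape is erased after every query, so the queries of a t-step computation have total length at most t.

The oracle will have two parts. Words of odd length form *blocks*, which define sets without optimal or p-optimal systems. Words of even length form *rows*, which certify true assertions.

### 3.1 Blocks and tests

For n ≥ 1, *block n* consists of the words 1yz with |y| = |z| = n. The 2ⁿ words with a fixed y form *line y*, where we read y as a number below 2ⁿ. The *content* of block n in an oracle B is

X = {u ∈ {0,1}²ⁿ : 1u ∈ B}.

A *test* is one of the following properties of X.

| Test | Property |
|---|---|
| τ[NP] | X is nonempty |
| τ[coNP] | X = {0,1}²ⁿ |
| τ[coDP] | X does not have exactly one element |
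| τ[Δ₂] | some line is nonempty, and the highest nonempty line has an odd number |
| τ[Σ₂] | some line is full |
| τ[Πₖ], k ≥ 2 | ∀y₁∃y₂⋯ : y₁⋯yₖ0⋯0 ∈ X, with k alternating quantifiers over words of length ⌊2n/k⌋ |
| τ[PSPACE] | ∀b₁∃b₂⋯∃b₂ₙ : b₁⋯b₂ₙ ∈ X, with alternating quantifiers over bits |

In particular, τ[Π₂] says that every line is nonempty. The full block passes every test. Put

T(τ,B) = {0ⁿ : n ≥ 1 and block n of B passes τ}.

Then T(τ[H],B) belongs to H relative to B.

The **length tests** are the τ[D′] for the successors D′ of D, except that for D = Πₖ we use τ[Πₖ₊₁]. They will be used to refute optimality.

If C ≠ D, the **time tests** are the τ[C′] for the successors C′ of C. If C = D, there are none. They will be used to refute p-optimality.

For j ≥ 0 let Iⱼ = {2ʲ(2i+1) : i ≥ 0}. These are pairwise disjoint arithmetic progressions.

**Lemma 4.** Let k ≥ 2 and j ≥ 0, and let τ be τ[Πₖ] or τ[PSPACE]. No polynomial-time Σₖ oracle machine, on input 0ⁿ with oracle X, decides τ(X) for all sufficiently large n ∈ Iⱼ and all X ⊆ {0,1}²ⁿ.

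*Proof.* Suppose such a machine exists. Let Y be the Yao–Håstad oracle. Consider a Πₖ predicate ∀y₁∃y₂⋯ V^Y(x,y₁,…,yₖ), where each yᵢ has polynomial length s(|x|).

Choose a sufficiently large n ∈ Iⱼ with n ≥ k·s(|x|) and n polynomially bounded in |x|. Assign the bits of y₁,…,yₖ, in order, to positions that τ quantifies in the same way. Let X consist of the words of length 2n whose assigned bits satisfy V^Y.

Then τ(X) is the value of the predicate. Given x, membership in X is decidable in polynomial time relative to Y. Thus Πₖ ⊆ Σₖ relative to Y, a contradiction. ∎

### 3.2 Schemes and rows

Put K = coNP if D = DP, put K = coDP if D = Θ₂, and put K = D otherwise. By Section 2, opt(K) implies opt(D).

An *H-scheme* e consists of a clocked program for an oracle predicate Rₑ(B,x) of class H, a polynomial tₑ, and a flag, *visible* or *hidden*. We use these standard forms of programs.

- For NP, coNP, Σ₂ and Πₖ: quantifiers over words of specified polynomial lengths, followed by a deterministic polynomial-time oracle computation.
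- For PH: a Πₖ program for some k.
- For coDP: an implication φ → ψ between two NP predicates.
- For Δ₂: a deterministic polynomial-time machine that accesses B only by asking questions to an NP predicate.
- For PSPACE: a halting polynomial-space oracle machine.

For every oracle, tₑ(|x|) bounds the length of each query. Except for PSPACE, it also bounds the total time of a run. Here a run includes the quantified words and one path of each NP computation consulted.

The *domain* of a scheme is {0,1}* for NP, coDP, Δ₂ and Σ₂. It is {0}* for coNP, Πₖ, PH and PSPACE.

We admit only the following schemes.

| Type | Visible schemes | Hidden schemes |
|---|---|---|
| (P, D) | none | K-schemes |
| (coNP, D) | coNP-schemes | K-schemes |
| (D, D) | D-schemes | none |

Identify schemes with their binary codes. For an admitted scheme e and a word x in its domain, define the address

$$r=r(e,x)=1^{|e|}0\,e\,1^{|x|}0\,x\,0^{2t_e(|x|)}.$$

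*Row r* is the set {rw : |w| = |r|}. Distinct rows are disjoint. We always use |r| for the length of the address. A row inherits the flag of its scheme.

Row r is *occupied* in B if it meets B. It is *marked* if B contains its first word r0⋯0. Its *claim* is the assertion Rₑ(B,x). **This claim depends only on oracle words of length at most |r|/2.**

An oracle is *sound* if all its occupied rows have true claims.

### 3.3 Conditions

Consider tuples p = (m,W,E,J), where W is a set of words of length at most m, E is a finite set of admitted schemes, and J is a finite partial map from ℕ to tests. An oracle B *obeys* p if:

1. B agrees with W on words of length at most m;
2. every row r of a scheme in E with 2|r| > m is occupied, and is marked if visible;
3. block n passes J(j) whenever j ∈ dom J, n ∈ Iⱼ and 2n+1 > m.

Let [p] be the set of sound oracles obeying p. We call p a *condition* if it has the following two properties.

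**(C1)** The finite oracle W is sound.

**(C2)** Suppose B obeys p, r is a row of a scheme in E, and all occupied rows r′ with |r′| < |r| have true claims in B. Then the claim of r is true in B.

The *completion* p° agrees with W up to length m. Above that length it contains exactly all block words and the first word of every row of a scheme in E. It obeys p and is decidable in polynomial time.

**Lemma 5.** Let p be a condition and let B obey p. Suppose every occupied row of a scheme outside E has a true claim in B. Then B ∈ [p], and all rows of schemes in E have true claims in B. In particular, p° ∈ [p].

*Proof.* A shortest occupied row with a false claim would belong to a scheme in E, contradicting (C2). So B is sound, and (C2) gives the second assertion. For B = p°, the hypothesis follows from (C1). ∎

**Lemma 6.** Each of the following operations turns a condition p into a condition p′ such that every oracle obeying p′ obeys p.

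- *Freezing:* for B ∈ [p] and N ≥ m, replace m by N and W by the restriction of B to lengths at most N.
- *Adding a test:* define J(j) for some j ∉ dom J.
- *Adding a scheme:* add e to E, provided all claims of e are true in every member of [p].

*Proof.* The assertion about obedience is immediate, as each row and each block lies within one word length. Property (C1) is preserved, and (C2) is inherited for schemes already in E.

It remains to check (C2) for a newly added scheme e. Let B obey p′, let r be a row of e, and suppose all shorter occupied rows have true claims. Put N = max(m, 2|r|−1). Let B′ agree with B up to length N and with p° above N.

Then B′ obeys p. Its occupied rows of schemes outside E consist of words of length at most N. Their claims are true by the hypothesis or by (C1). Lemma 5 gives B′ ∈ [p]. So the claim of r is true in B′, and therefore in B. ∎

### 3.4 The stages

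Start with m = 0 and with W, E and J empty. Treat the following countably many tasks one at a time, placing each task (T3) after the corresponding task (T2). After each task, freeze the current completion at a greater length, so that m tends to infinity.

To *freeze a fact* about B means to freeze B at a length covering the finitely many words on which that fact depends.

**(T1) For each admitted scheme e.** Let p be the current condition. If some claim of e is false in some B ∈ [p], freeze this fact. Otherwise add e to E.

**(T2) For each length or time test τ and each clocked polynomial-time oracle transducer G.** Let p be the current condition. If G^B(π) ∉ T(τ,B) ∪ {⊥} for some B ∈ [p] and some π, freeze this fact. Otherwise choose j ∉ dom J and set J(j) = τ. In this second case we say that (τ,G) *survives*, with *base* p and *index* j.

**(T3) For each surviving pair (τ,G), with index j.** Let q be the condition current when the task is treated.

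- If τ is a length test, there is one task for each c ≥ 1. Choose n ∈ Iⱼ with n > m+1, and B ∈ [q], such that 0ⁿ has no G^B-proof of length at most nᶜ. Freeze this fact.
- If τ is a time test, there is one task for each clocked polynomial-time oracle transducer F. Choose n ∈ Iⱼ with n > m+1, and B ∈ [q], such that G^B(F^B(0ⁿ)) ≠ 0ⁿ. Freeze this fact.

**(T4) For each k ≥ 2 and each clocked Σₖ oracle machine M.** Let p be the current condition. Choose B ∈ [p] such that M^B fails to decide T(τ[Πₖ],B) on some input, and freeze this fact.

Task (T4) is possible. Take j ∉ dom J. For n ∈ Iⱼ with n > m, replacing the content of block n in p° by any X gives a member of [p], by Lemma 5. Since p° is decidable in polynomial time, Lemma 4 shows that M errs on one of these oracles.

Section 4 proves the main lemma.

**Lemma 7.** Every task (T3) can be carried out.

### 3.5 The resulting oracle has type (C,D)

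Let A be the union of all the sets W. Then A ∈ [p] for every condition p of the construction. Indeed, A agrees on arbitrarily long initial segments with completions q° ∈ [q] ⊆ [p], and each individual requirement defining [p] involves finitely many words. In particular, A is sound. By (T4), PH is infinite relative to A.

**Existence of proof systems.** Suppose H-schemes with a given flag are admitted. Let L be in H relative to A, defined by an oracle predicate M. From a clocked transducer a we can compute an admitted scheme e(a) with that flag, as follows.

- If H-schemes have domain {0,1}*, its predicate at x says that a^B(x) is ⊥ or satisfies M^B.
- If they have domain {0}*, its predicate at x says this about a^B(π) for every π of length |x|.

These are H-predicates. All the classes allow polynomial-time oracle preprocessing, and those of the second kind are closed under polynomially bounded universal quantification.

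Define f relative to A. On input ⟨a,π,w,1ˢ⟩, spend s steps trying to compute e(a), the value v = a^A(π), and the address r = r(e(a),x). Here x is π for the first kind of domain, and the all-zero word of length |π| for the second. If these computations finish, |w| = |r|, and rw ∈ A, output v.

On input ⟨v,1ˢ⟩, output v if a fixed decision procedure for L relative to A accepts v within s steps. In all other cases output ⊥. The function f runs in polynomial time. Since A is sound, f is a partial system for L.

Let a^A be any partial system for L. All claims of e(a) are true in A, so (T1) added e(a) to E. Hence all but finitely many of its rows are occupied. For fixed a, both s and |w| can be chosen polynomial in |π|. The finitely many exceptional π are covered by the second kind of f-proof.

Thus f simulates a^A. If the scheme is visible, w can be taken to be all zeros, and this is a p-simulation.

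We obtain opt(K), and hence opt(D). We also obtain popt(C), the case C = P being trivial.

**Non-existence of proof systems.** Let τ be a length or time test, and let G^A be a partial system for T(τ,A). Then (τ,G) survives, say with base (m,W,E,J) and index j. Therefore the function that maps 0ⁿ to itself for n ∈ Iⱼ with n > m, and everything else to ⊥, is a partial system for T(τ,A).

By (T3), G^A does not simulate this system if τ is a length test, and does not p-simulate it if τ is a time test.

It follows that opt fails for all successors of D. For D = Πₖ we first obtain the failure of opt(Πₖ₊₁). Since opt(Π₂) holds, Theorem 1(c) then gives the failure of opt(Σₖ).

Finally, popt fails for all successors of C. This follows from the time tests if C ≠ D, and from the preceding paragraph if C = D. This proves Theorem 2, given Lemma 7.

## 4. Proof of Lemma 7

### 4.1 Common setup

Let (τ,G) survive with base p and index j, and let q be the current condition. Write E(p) and E(q) for their sets of schemes. Suppose a task (T3) cannot be carried out. Then for all sufficiently large n ∈ Iⱼ the applicable one of these statements holds:

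**(L)** For every B ∈ [q], the word 0ⁿ has a G^B-proof of length at most nᶜ.

**(T)** For every B ∈ [q], we have G^B(F^B(0ⁿ)) = 0ⁿ.

In case (L), let t = t(n) ≥ nᶜ be a polynomial bounding the time of G on these proofs. In case (T), let t bound the combined time of F and G. Take n ∈ Iⱼ large enough that the applicable statement holds, n exceeds the length parameter of q, and

$$2^{n/2}>2t+4 .$$

We use the following terms.

- A row r is *open* if its scheme is in E(q) ∖ E(p) and |r| > n.
- A *variant* is an oracle that agrees with q° outside block n and the open rows.
- A variant is *good* if block n passes τ, all open rows are occupied, and all visible open rows are marked.
- A variant is *honest* if every occupied open row with |r| ≤ t has a true claim.
- A *counterexample* is an honest variant in which block n fails τ, although G outputs 0ⁿ on some input within t steps.

Note that q° is good.

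**Lemma 8.** (a) Every good variant belongs to [q], and all open rows have true claims in it. (b) There is no counterexample.

*Proof.* (a) A good variant obeys q. Its occupied rows of schemes outside E(q) lie in the frozen part of q. Apply (C1) and Lemma 5.

(b) Given a counterexample, empty all open rows with |r| > t and call the result B. This affects neither the computation of G nor the claims of rows with |r| ≤ t.

The oracle B obeys p, because q° does and p imposes nothing on block n or on open rows. Consider an occupied row r of a scheme outside E(p). If r is open, its claim is true by honesty. Otherwise |r| ≤ n. Then the row and the truth value of its claim are the same as in the sound oracle q°.

Lemma 5 gives B ∈ [p]. But G^B outputs 0ⁿ ∉ T(τ,B), contradicting the survival of (τ,G). ∎

Call the hidden open rows *free*. Let 𝒱 be the set of variants that agree with q° on all visible open rows. In members of 𝒱, block n and the free rows are arbitrary.

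**Lemma 9 (repair).** Suppose τ is one of τ[NP], τ[coDP], τ[Δ₂], τ[Σ₂], τ[Π₂], and let B ∈ 𝒱.

(a) For every set Q of fewer than 2ⁿ words, some good member of 𝒱 agrees with B on Q.

(b) Every open row r of a coNP-scheme with |r| ≤ t has a true claim in B.

*Proof.* (a) Add to each free row a word outside Q. Add to block n all its words outside Q. Every line is now nonempty and at least one line is full, so all five tests are passed.

(b) Otherwise apply (a) to the queries of a rejecting path. The claim would be false in a good variant, contradicting Lemma 8(a). ∎

Whenever one of these five tests is used, C is P or coNP, so every visible scheme is a coNP-scheme. **For these tests, honesty of a member of 𝒱 therefore needs to be checked only on free rows.**

Several arguments will protect a growing set Q of oracle positions from change.

**Lemma 10 (budget).** Suppose Q initially has total word length at most t and grows in steps. Each step *serves* a row r that already meets Q and has not been served before, and adds words of total length at most |r|. Then there are at most t steps, and Q always has at most 2t+1 < 2ⁿ elements.

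*Proof.* Let λ be the total length at any moment. The served rows are disjoint, and each served row r contains a word of Q of length 2|r|. Thus λ ≤ t + λ/2, so λ ≤ 2t. Both bounds follow. ∎

We now derive a contradiction in every case.

### 4.2 Time tests

**The test τ[NP].** Obtain B from q° by emptying block n and all free rows. Then B ∈ 𝒱 is honest and fails the test. Let Q contain the queries of the combined computation G^B(F^B(0ⁿ)). By Lemma 9(a), B agrees on Q with a good variant. By (T), the output is 0ⁿ. So B is a counterexample.

**The test τ[coNP].** Here C = P, so there are no visible schemes. Obtain B from q° by emptying all open rows, and define Q as before. Adding a word outside Q to each open row gives a good variant. Hence G^B(F^B(0ⁿ)) = 0ⁿ. Deleting from B one word of block n outside Q gives a counterexample.

In all remaining cases τ is a length test and (L) holds. A *short proof* means a G-proof of 0ⁿ of length at most nᶜ.

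### 4.3 D = NP, with test τ[coNP]

All schemes are NP-schemes. Start Q with the queries made by G on a short proof relative to q°. As long as an unserved open row meets Q, serve it by adding the queries of an accepting path for its claim relative to q°. This process stops by Lemma 10.

Delete from q° every word outside Q that lies in block n or in an open row. The short proof survives, and the block is no longer full. Every occupied open row has been served, so its claim is still true. This is a counterexample.

### 4.4 D = DP, with test τ[coDP]

All schemes are coNP-schemes, so every member of 𝒱 is honest by Lemma 9(b). Emptying block n in q° gives a good variant, which has a short proof. Add one word of block n that G does not query on this proof. This gives a counterexample.

### 4.5 D = Θ₂, with test τ[Δ₂]

The claim of each free row r has the form φᵣ → ψᵣ, where φᵣ and ψᵣ are NP assertions. We construct good variants B₀, B₁, … in 𝒱 such that the highest nonempty line of block n in Bᵢ is 2i+1. Once a position enters Q, its oracle value is never changed.

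Obtain B₀ from q° by keeping in block n just one word, in line 1. Start Q with the queries made by G on a short proof relative to B₀. For i = 0,…,t, do the following.

1. Obtain Bᵢ′ from Bᵢ by deleting all words of free rows outside Q and adding a word outside Q to line 2i+2. This variant fails τ and retains the short proof. By Lemma 8(b) it is not honest. So some occupied free row r has φᵣ true and ψᵣ false in Bᵢ′. This row meets Q.
2. Add to Q the queries of an accepting path for φᵣ in Bᵢ′.
3. Obtain Bᵢ₊₁ from Bᵢ′ by adding a word outside Q to line 2i+3 and to each free row. This variant is good, and φᵣ is still true. By Lemma 8(a), ψᵣ is true in Bᵢ₊₁.
4. Add to Q the queries of an accepting path for ψᵣ in Bᵢ₊₁.

After step 4, ψᵣ remains true, so r is never selected again. Each round therefore serves a new row and adds words of total length at most |r|. The required words outside Q exist by Lemma 10, and the required lines exist because 2t+3 < 2ⁿ.

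We have served t+1 rows, contradicting Lemma 10.

### 4.6 D = Δ₂, with test τ[Σ₂] or τ[Π₂]

We maintain B ∈ 𝒱 and a set Q. Call a member of 𝒱 *compatible* if it agrees with B on Q. Initially B = q°, and Q contains the queries made by G on a short proof.

As long as an unserved free row r meets Q, serve it by running the deterministic machine of its Δ₂ claim. Answer each NP question as follows.

- If the answer is "yes" in some compatible oracle, replace B by that oracle, add the queries of an accepting path to Q, and answer "yes".
- Otherwise answer "no".

The set of compatible oracles only shrinks. Each answer is therefore correct in all oracles that are compatible afterwards.

Serving r adds words of total length at most |r|. By Lemma 10, the process stops with |Q| < 2ⁿ. By Lemma 9(a), some compatible oracle is then good. Consequently every simulated run accepts, and the claims of all served rows are true in every compatible oracle.

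Delete from B all words outside Q in block n and in the free rows. The result is compatible. It is honest, since all occupied free rows have been served, and it retains the short proof.

Block n now has fewer than 2ⁿ words. It has no full line and has an empty line, so it fails both tests. This is a counterexample.

### 4.7 D = Σ₂, with test τ[Π₂]

A true Σ₂ claim cannot in general be preserved by protecting few positions. Instead we place the witnesses at random. We then show that, for some placement, a small subset of them already supports all the claims it certifies.

The *slots* are the lines of block n and the free rows with |r| ≤ t. A line has *width* n, and a row r has width |r|. A slot of width b contains 2ᵇ words.

For a set S containing at most one word from each slot and no other words, let B[S] agree with S on the slots and with q° elsewhere. Then B[S] ∈ 𝒱. If S meets every slot, then B[S] is good.

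Write the claim of a row r that is a slot as ∃y∀z Vᵣ(y,z). The word y has a fixed length, at most |r|/2, and Vᵣ makes at most t queries.

A *record* consists of:

- a word π of length at most nᶜ;
- a set S as above;
- a candidate witness yᵣ for every row r that meets S.

Its *checks* are the computation of G(π), which must output 0ⁿ, and the computations Vᵣ(yᵣ,z), for all rows r meeting S and all z, which must accept.

If |S| < 2ⁿ, some check fails relative to B[S]. Otherwise B[S] would be honest, have a short proof and have an empty line, making it a counterexample. For each such record, fix one failing check.

**A forest of records.** The roots are the records with S = ∅. There are fewer than 2ᵗ⁺¹ of them.

To form a child of a record, take a word that its fixed failing check queries relative to B[S] and that lies in a slot not met by S. Add this word to S. If the slot is a row r, also choose any candidate yᵣ. Include all these children, and continue to depth t+2 < 2ⁿ.

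The *weight* of a record is the product of 2⁻ᵇ over the widths b of the slots met by S. There are at most t choices of the queried word. A word in a line multiplies the weight by 2⁻ⁿ. A word in a row r contributes, summed over all yᵣ, a factor of at most

$$2^{|r|/2}\,2^{-|r|}\le 2^{-n/2}.$$

Since t·2^(−n/2) < 1/2, the children of a record have at most half its weight in total. The records at depth t+2 therefore have total weight less than 2ᵗ⁺¹·2⁻⁽ᵗ⁺²⁾ < 1.

Choose a set Z by taking one uniformly random word from each slot, independently. The probability that a record's set S is contained in Z equals its weight. By the union bound, we can fix Z that contains the set S of no record at depth t+2.

**A path that contradicts the choice of Z.** The variant B[Z] is good. Choose a short proof π relative to it, and a correct witness yᵣ for every row that is a slot. Call a record *correct* if it uses these choices and has S ⊆ Z. The root with π is correct.

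Consider a correct record of depth less than t+2. Its fixed check fails relative to B[S] and succeeds relative to B[Z]. The computation relative to B[S] must therefore query a word on which these oracles differ. That word belongs to Z ∖ S, and so lies in a slot not met by S. Hence the record has a correct child.

There is thus a correct record at depth t+2, contradicting the choice of Z.

### 4.8 D = Πₖ with test τ[Πₖ₊₁], or D = PH with test τ[PSPACE]

All schemes in E(q) have domain {0}*. Their predicates are all in Πₖ. When D = PH, this holds for some k ≥ 2 because E(q) is finite.

For X ⊆ {0,1}²ⁿ, define a variant B_X as follows. Give block n the content X, and process the open rows in order of increasing length. If the claim of a row is true, put exactly its first word into the oracle. Otherwise leave the row empty. This is well defined because claims depend only on shorter words, and B_X is honest.

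Suppose X passes τ. Replacing the content of block n in q° by X gives a good variant, in which all open rows have true claims. By induction on row length, that variant equals B_X. So B_X has a short proof.

If X fails τ, then B_X has no short proof, by Lemma 8(b). Thus, for all sufficiently large n ∈ Iⱼ and all X,

$$\tau(X)\iff \exists\pi\ \bigl(|\pi|\le n^c\ \text{and}\ G^{B_X}(\pi)=0^n\bigr).\tag{1}$$

We show that the right side is a Σₖ₊₁ predicate of 0ⁿ with oracle X.

Because the domains are {0}*, there are at most |E(q)|·t open rows with |r| ≤ t, and they can be listed in polynomial time. Guess π and a subset Z of this list. Let B_{X,Z} be the variant with block content X in which the rows in Z contain exactly their first word and all other open rows are empty. Since q° is decidable in polynomial time, so is B_{X,Z}, given 0ⁿ, Z and the oracle X.

Verify that, relative to B_{X,Z}:

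- G(π) = 0ⁿ;
- the claim of every row in Z is true;
- the claim of every listed row outside Z is false.

This is a conjunction of polynomially many Πₖ and Σₖ conditions. Together with the guesses, it is a Σₖ₊₁ predicate.

By induction on row length, the last two requirements hold exactly when Z is the set of listed rows occupied in B_X. For that Z, the oracles B_{X,Z} and B_X agree on all words of length at most 2t. Hence the predicate is equivalent to the right side of (1). This contradicts Lemma 4, applied with k+1.

For D = PSPACE there is no length test. All cases are now covered, which proves Lemma 7 and Theorem 2. Corollary 3 follows by taking the types (Πₖ,Πₖ), (PH,PH), (P,Θ₂), (P,Δ₂) and (P,Σ₂). ∎

## References

1. T. Baker, J. Gill, R. Solovay. Relativizations of the P =? NP question. *SIAM J. Comput.* 4 (1975).
2. O. Beyersdorff, J. Köbler, J. Messner. Nondeterministic functions and the existence of optimal proof systems. *Theoret. Comput. Sci.* 410 (2009).
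3. H. Buhrman, L. Fortnow, M. Koucký, J. Rogers, N. Vereshchagin. Does the polynomial hierarchy collapse if onto functions are invertible? *Theory Comput. Syst.* 46 (2010).
4. S. Cook, J. Krajíček. Consequences of the provability of NP ⊆ P/poly. *J. Symbolic Logic* 72 (2007).
5. S. Cook, R. Reckhow. The relative efficiency of propositional proof systems. *J. Symbolic Logic* 44 (1979).
6. D. Dingel, F. Egidy, C. Glaßer. An oracle with no UP-complete sets, but NP = PSPACE. arXiv:2404.19104 (2024).
7. T. Dose. P-optimal proof systems for each coNP-complete set and no complete problems in NP ∩ coNP relative to an oracle. arXiv:1910.08571 (2019).
8. F. Egidy. The SPARSE-relativization framework and applications to optimal proof systems. arXiv:2602.02294 (2026).
9. F. Egidy, C. Glaßer. Optimal proof systems for complex sets are hard to find. *STOC 2025*; arXiv:2408.07408.
10. F. Egidy, C. Glaßer, M. Herold. Upward translation of optimal and p-optimal proof systems in the Boolean hierarchy over NP. *MFCS 2023*; arXiv:2304.14702.
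11. J. Håstad. Almost optimal lower bounds for small depth circuits. *STOC 1986*.
12. E. Khaniki. New relations and separations of conjectures about incompleteness in the finite domain. *J. Symbolic Logic* 87 (2022). Section numbers refer to arXiv:1904.01362.
13. J. Köbler, J. Messner, J. Torán. Optimal proof systems imply complete sets for promise classes. *Inform. and Comput.* 184 (2003).
14. J. Krajíček, P. Pudlák. Propositional proof systems, the consistency of first order theories and the complexity of computations. *J. Symbolic Logic* 54 (1989).
15. P. Pudlák. Incompleteness in the finite domain. *Bull. Symbolic Logic* 23 (2017).
16. S. Toda. PP is as hard as the polynomial-time hierarchy. *SIAM J. Comput.* 20 (1991).
17. J. Torán. Complexity classes defined by counting quantifiers. *J. ACM* 38 (1991).
18. A. Yao. Separating the polynomial-time hierarchy by oracles. *FOCS 1985*.
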